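\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{asp}[Theorem]{Assumption}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}
\newcommand{\p}{\mathbf p}\newcommand{\n}{\mathbf n}
\newcommand{\ii}{\mathrm i}\newcommand{\K}{\mathsf K}
\newcommand{\B}{\mathsf B}\newcommand{\T}{\mathcal T}
\newcommand{\re}{\operatorname{Re}}\newcommand{\im}{\operatorname{Im}}

\title{Voros Coefficients at All Singular Points of the Generalized
Hypergeometric Differential Equations with a Large Parameter
and Their Borel Summability}
\author{Claude}
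\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Explicit forms of the Voros coefficients of the equation for ${}_NF_{N-1}$ with a
large parameter are given at all three singular points, including $x=1$. It is shown
that the Voros coefficients at $x=1$ and the WKB solutions are Borel summable for
almost all parameters, and the Borel sums of the former are computed in some regions.
For $N\ge3$, the coefficients at $x=1$ are not rational in the parameters, and their
summability fails on a dense subset of an open set.
\end{abstract}

\section{Introduction}

Voros coefficients compare different normalizations of WKB solutions, and their Borel
sums control Stokes phenomena with respect to parameters. For the Gauss equation and
its confluent forms they are finite sums of Stirling series, Borel summable outside
finitely many real hyperplanes \cite{AT,IKi,IKT}. Their behavior under middle
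convolution was studied in \cite{IKo}. Aoki and Uchida \cite{AU} obtained formulas of
the same kind at $x=0$ and $x=\infty$ for the equation of ${}_NF_{N-1}$, assuming that
the turning points are simple; see \cite{AU2} for its degenerations. They left two
problems open: to find the Voros coefficient at $x=1$, and to prove the Borel
summability of the WKB solutions. The theorem of Nemes \cite{N} on higher-order
equations does not cover the second problem, since it concerns characteristic
equations of the form $\xi^N=f(x)$.

The purpose of this article is to solve the first problem, and to solve the second for
almost all parameters. We give one formula for the Voros coefficient between any two
unramified points of the characteristic curve (Theorem~\ref{main}). It contains the
main theorem of \cite{AU}, needs no condition on the turning points, and covers all
types at $x=1$. For $N\ge3$ the answer at $x=1$ is a Gaussian average of Stirling
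series, and no formula of the kind found in \cite{AU} exists (Theorem~\ref{degree}).
We then prove Borel summability (Theorem~\ref{sum}) and compute Borel sums
(Theorem~\ref{value}). The known cases suggest that summability should hold outside a
locally finite family of hypersurfaces. We prove this near real parameters, and we
disprove it in general for every $N\ge3$ (Theorem~\ref{dense}).

Our tools are the Mellin--Barnes and Euler integrals. Integral representations of
Borel sums of WKB solutions are the basis of the exact steepest descent method
\cite{AKT}, and the description of Borel transforms by vanishing cycles is classical
\cite{AGV,P}. Our phase function is multivalued. Kontsevich and Soibelman \cite{KS}
developed the wall-crossing theory of such integrals, and pointed out that their
thimbles can be chaotic and that convergence is then not obvious. We obtain the
necessary bound by a count of small divisors in the manner of Siegel \cite{S}. The
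negative result uses Varchenko's matrix of a real arrangement \cite{V} and a
Wiener--Hopf factorization, which here plays the role of a wall-crossing formula. For
$N=3$, $x=1$, the Euler integral is the five-point string integral; its resurgence and
the relation of Stokes multipliers to twisted intersection numbers are studied in
\cite{KeS}.

The article is organized as follows. Section~\ref{s2} gives two formal integral
representations of the WKB solutions. Section~\ref{s3} contains the explicit forms of
the Voros coefficients, and Section~\ref{s4} treats Borel summability.

\section{WKB solutions}\label{s2}

\subsection{The equation and its characteristic curve}

Let $N\ge2$, $d=N-1$ and $\vartheta_x=x\partial_x$. We consider
\begin{equation}\label{eq}
P\psi=0,\qquad P=\prod_{i=1}^N(\vartheta_x+b_i-1)-x\prod_{i=1}^N(\vartheta_x+a_i),
\end{equation}
where $a_i=a_{i,0}+\alpha_i\eta$, $b_i=b_{i,0}+\beta_i\eta$ and $b_N=1$, so that
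$\beta_N=0$. This is the equation of \cite{AU}, multiplied by $\eta^Nx$. The constants
$a_{i,0},b_{i,0}$ are arbitrary and fixed. We set
\[
\p=(\alpha_1,\dots,\alpha_N,\beta_1,\dots,\beta_{N-1}),\qquad
c=\sum_{i=1}^N(b_i-a_i),\qquad \gamma=\sum_{i=1}^N(\beta_i-\alpha_i).
\]

\begin{asp}\label{asp}
$\alpha_i\ne\beta_j$ for all $1\le i,j\le N$.
\end{asp}

Let $\zeta$ be a characteristic root and $s=x\zeta$. The characteristic equation is
$x=X(s)$, where
\[
X(s)=\prod_{i=1}^N\frac{s+\beta_i}{s+\alpha_i}.
\]
Thus the characteristic curve is the $s$-sphere, and $X$ has degree $N$. We put
\[
h=\frac{X'}{X}=\sum_{i=1}^Nh_i,\qquad h_i=\frac1{s+\beta_i}-\frac1{s+\alpha_i}.
\]
A point is \emph{unramified} if $X$ is injective near it. The points over $0$ are the
$-\beta_j$, and those over $\infty$ are the $-\alpha_j$. The points over $1$ are
$s_N=\infty$, which is unramified if and only if $\gamma\ne0$, and the roots
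$s_1,\dots,s_{N-1}$ of
\[
Q(s)=\prod_i(s+\beta_i)-\prod_i(s+\alpha_i).
\]
We call $(x,\p)$ \emph{regular} if Assumption~\ref{asp} holds, $x\in\C^*$, and
$X^{-1}(x)$ has $N$ points.

\subsection{Definition of Voros coefficients}

A WKB solution is a formal solution $\psi=\exp\int S\,dx$ with
$S=\sum_{n\ge-1}\eta^{-n}S_n$ and $S_{-1}=s/X(s)$. The Riccati equation determines the
$S_n$ uniquely as rational functions of $s$.

\begin{Definition}
For unramified points $p,q$ we set
\[
V(p,q)=\frac12\int_p^q(S-\eta S_{-1}-S_0)\,dx,
\]
the path avoiding the ramification points. The Voros coefficients of type $(j,k)$ are
\[
V_0^{(j,k)}=V(-\beta_j,-\beta_k),\qquad V_\infty^{(j,k)}=V(-\alpha_j,-\alpha_k),\qquad
V_1^{(j,k)}=V(s_j,s_k).
\]
\end{Definition}

The first two agree with those of \cite{AU}. Theorem~\ref{main} will show that the
integral converges and does not depend on the path.

With $B_\ell$ the Bernoulli polynomials and $\kappa\ne0$, we write
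\[
G(\kappa_0+\kappa\eta)=\sum_{\ell\ge2}
\frac{(-1)^\ell B_\ell(\kappa_0)}{\ell(\ell-1)(\kappa\eta)^{\ell-1}}.
\]
Then $G(1-z)=-G(z)$. Stirling's series for $\Gamma(z)$, $z=\kappa_0+\kappa\eta$, is
$\widehat\Gamma(z)=\sqrt{2\pi}(\kappa\eta)^{z-1/2}e^{-\kappa\eta+G(z)}$. It satisfies
$\widehat\Gamma(z+1)=z\widehat\Gamma(z)$, and it is unchanged by
$(\kappa_0,\kappa)\mapsto(\kappa_0-\tau,\kappa+\tau/\eta)$.

\subsection{Formal integral representations}

We denote by $\int^{\mathrm f}e^{\eta f}\phi$ the saddle point expansion at a
nondegenerate critical point of $f$ \cite[Section~7.7]{H}. Dividing it by its leading
term gives a series $1+O(\eta^{-1})$, which we call the \emph{reduced series}. The
expansion does not depend on the coordinates and vanishes on exact forms. Its
coefficients are holomorphic in parameters, and it commutes with differentiation in
them.

For $m,r\ge0$ with $m+r\ge2$, let
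\begin{equation}\label{emr}
e_{m,r}(s)=\frac{(-1)^{m+r}(m+r-2)!}{m!\,r!}\sum_{i=1}^N
\left(\frac{B_r(a_{i,0})}{(s+\alpha_i)^{m+r-1}}
-\frac{B_r(b_{i,0})}{(s+\beta_i)^{m+r-1}}\right).
\end{equation}
We define
\begin{equation}\label{F}
F(s)=\sum_{n\ge1}F_n(s)\eta^{-n}=\log\sum_{n\ge0}\eta^{-n}\sum_{\nu}
\frac{(m_\nu-1)!!}{h(s)^{m_\nu/2}}\prod_{m,r}
\frac{e_{m,r}(s)^{\nu_{m,r}}}{\nu_{m,r}!}.
\end{equation}
The inner sum is finite. It runs over the families of integers $\nu_{m,r}\ge0$, indexed
by $m+r\ge2$ and $(m,r)\ne(2,0)$, with $\sum(m+2r-2)\nu_{m,r}=2n$. The number
$m_\nu=\sum m\nu_{m,r}$ is even, and $(-1)!!=1$. Each $F_n$ is rational and homogeneous
of degree $-n$ in $(s,\p)$. For example,
\begin{equation}\label{F1}
F_1=e_{0,2}+\frac{2e_{2,1}+e_{1,1}^2}{2h}-\frac{h''+4e_{1,1}h'}{8h^2}
+\frac{5h'^2}{24h^3}.
\end{equation}

\begin{Lemma}\label{MB}
We have $S_n\,dx=dF_n$ for $n\ge1$.
\end{Lemma}

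\begin{proof}
Let $\Phi(\sigma)=\prod_i\widehat\Gamma(a_i+\eta\sigma)/\widehat\Gamma(b_i+\eta\sigma)$.
The phase of $\Phi(\sigma)x^{\eta\sigma}$ has derivative $\log x-\log X(\sigma)$. Hence
it has a critical point $\sigma=s$ with $X(s)=x$, which is nondegenerate if $h(s)\ne0$.
Put $K(\sigma)=\Phi(\sigma)x^{\eta\sigma}\prod_i(\eta\sigma+b_i-1)$. Then
\[
P(\Phi x^{\eta\sigma})=K(\sigma)-K(\sigma+\eta^{-1})
=-\eta^{-1}\partial_\sigma\int_0^1K(\sigma+\tau/\eta)\,d\tau.
\]
So $\int^{\mathrm f}\Phi x^{\eta\sigma}d\sigma$ is a WKB solution with $S_{-1}=s/x$.

Substitute $\sigma=s+\tau/\eta$, and include $\tau$ in the constant terms of the
arguments of $\widehat\Gamma$. Apart from the factor which enters the leading term, the
integrand becomes
\[
\exp\sum_i\bigl(G(a_i+\tau+s\eta)-G(b_i+\tau+s\eta)\bigr)
=\exp\sum_{m+r\ge2}e_{m,r}\tau^m\eta^{1-m-r}.
\]
Here $e_{2,0}=-h/2$. The Gaussian moments
$\langle\tau^{2k}\rangle=(2k-1)!!\,(\eta/h)^k$ show that the reduced series is $e^F$.
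\end{proof}

For the second representation, we set
\begin{gather*}
Y_x=\{t\in(\C\setminus\{0,1\})^N\mid t_1\cdots t_N=x\},\qquad
\omega=\bigwedge_{i<N}\frac{dt_i}{t_i},\\
U=\prod_{i=1}^Nt_i^{1-b_i}(1-t_i)^{b_i-a_i-1}=e^{\eta f}\phi,
\end{gather*}
where $f$ and $\phi$ do not depend on $\eta$. With $\vartheta_i=t_i\partial_{t_i}$, we
have
\begin{equation}\label{df}
\vartheta_if=\frac{\alpha_it_i-\beta_i}{1-t_i}.
\end{equation}
At a critical point of $f|_{Y_x}$ these $N$ numbers have a common value $s$. Hence the
critical points are the points $t(s)$, $t_i(s)=(s+\beta_i)/(s+\alpha_i)$, with
$X(s)=x$ and $s\ne\infty$. There $\vartheta_i^2f=1/h_i$, so the Hessian of $f|_{Y_x}$ in
the coordinates $\log t_i$, $i<N$, is $h/\prod_ih_i$. For $h(s)\ne0$, let
$\exp F^E(s)$ be the reduced series of $\int^{\mathrm f}U\omega$ at $t(s)$.

\begin{Lemma}\label{Eu}
The series $F^E-F$ does not depend on $s$.
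\end{Lemma}

\begin{proof}
Take the $t_m$, $m\ne i$, as coordinates on $Y_x$. We see that $\vartheta_x$ acts under
the integral sign as $\vartheta_i$, for any $i$. Since
$(\vartheta_i+b_i-1)U=t_i(\vartheta_i+a_i)U$, we have
$\prod_i(\vartheta_i+b_i-1)U=x\prod_i(\vartheta_i+a_i)U$ on $Y_x$. Thus
$\int^{\mathrm f}U\omega$ solves \eqref{eq}. Its $S_{-1}$ is $s/x$, so $dF^E=dF$ by
Lemma~\ref{MB}.
\end{proof}

\section{Explicit forms of the Voros coefficients}\label{s3}

\subsection{Values at the singular points}

We set $\tilde F=F^E-\sum_iG(b_i-a_i)$.

\begin{Lemma}\label{val}
The coefficients of $\tilde F$ are holomorphic at every unramified point. If the point
in question is unramified, then
\begin{align}
\tilde F(-\beta_j)&=\sum_{i\ne j}G(b_j-b_i)-\sum_{i=1}^NG(b_j-a_i),\label{v0}\\
\tilde F(-\alpha_j)&=\sum_{i\ne j}G(a_i-a_j)-\sum_{i=1}^NG(b_i-a_j),\label{vi}\\
\tilde F(\infty)&=-G(c).\label{v1}
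\end{align}
\end{Lemma}

\begin{proof}
Only the displayed points need an argument. Consider the Dirichlet integral of
$\prod v_i^{z_i-1}$ over $\sum v_i=1$, with $z_i=z_{i,0}+\kappa_i\eta$, $\kappa_i\ne0$
and $\sum\kappa_i\ne0$. Its reduced series is
$\exp\bigl(\sum G(z_i)-G(\sum z_i)\bigr)$. For $\kappa_i>0$ this follows from Laplace's
method and Stirling's formula. It then holds in general, since the coefficients are
rational in the $\kappa_i$.

Near $s=-\beta_j$ we eliminate $t_j$. Up to a constant, $U\omega$ equals
\[
x^{1-b_j}\Bigl(1-x\prod_{i\ne j}t_i^{-1}\Bigr)^{b_j-a_j-1}
\prod_{i\ne j}t_i^{b_j-b_i-1}(1-t_i)^{b_i-a_i-1}dt_i.
\]
The factor $x^{1-b_j}$ does not affect the reduced series. The rest is holomorphic at
$x=0$, where it is a product of beta integrands. Its nondegenerate critical point is
the limit of $(t_i(s))_{i\ne j}$. Hence $F^E$ is holomorphic at $-\beta_j$, with value
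\[
\sum_{i\ne j}\bigl(G(b_j-b_i)+G(b_i-a_i)-G(b_j-a_i)\bigr).
\]
This gives \eqref{v0}.

Near $s=-\alpha_j$ we remove the factor $x^{-a_j}$ in the same way. The rest is
holomorphic in $1/x$, and at $x=\infty$ it is
$\prod_{i\ne j}t_i^{a_j-b_i}(1-t_i)^{b_i-a_i-1}dt_i$. Using $G(1-z)=-G(z)$, we obtain
\eqref{vi}.

Near $s=\infty$ we put $\epsilon=\log x$ and $t_i=e^{\epsilon v_i}$, with $\sum v_i=1$.
Up to a constant and a power of $\epsilon$, the form $U\omega$ is
\[
\prod_iv_i^{b_i-a_i-1}e^{\epsilon(1-b_i)v_i}
\Bigl(\frac{e^{\epsilon v_i}-1}{\epsilon v_i}\Bigr)^{b_i-a_i-1}dv_1\cdots dv_{N-1}.
\]
At $\epsilon=0$ this is a Dirichlet integrand. Its critical point
$v_i=(\beta_i-\alpha_i)/\gamma$ is the limit of $\log t_i(s)/\log X(s)$. This gives
\eqref{v1}.
\end{proof}

\begin{Lemma}\label{const}
We have $\tilde F=F$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{Eu}, the coefficient $D_n$ of $\eta^{-n}$ in $F-\tilde F$ depends only on
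$\p$. We evaluate it in two ways for generic $\p$. At $s=\infty$ we have
$h=-\gamma s^{-2}+\cdots$, so the Laurent coefficients of $F_n$ lie in
$\C[\p,\gamma^{-1}]$. By \eqref{v1}, $D_n$ belongs to this ring and is homogeneous of
degree $-n$. At $s=-\beta_N=0$ we have $h=s^{-1}+\cdots$, so the Laurent coefficients of
$F_n$ are Laurent polynomials in the entries of $\p$. By \eqref{v0}, so is $D_n$. Since
$\gamma$ is not a multiple of an entry of $\p$, $D_n$ is a polynomial. Its degree is
negative, so $D_n=0$.
\end{proof}

\subsection{Voros coefficients}

Lemmas~\ref{MB}, \ref{val} and~\ref{const} together prove the following theorem.

\begin{Theorem}\label{main}
Under Assumption~\ref{asp}, for any unramified points $p,q$,
\[
V(p,q)=\tfrac12\bigl(F(q)-F(p)\bigr).
\]
The values of $F$ at $-\beta_j$, $-\alpha_j$ and $\infty$ are the right-hand sides of
\eqref{v0}, \eqref{vi} and \eqref{v1}. At every other unramified point they are given by
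the finite sums \eqref{emr}, \eqref{F}. In particular, if $(1,\p)$ is regular, then for
$1\le j,k\le N-1$
\[
V_1^{(N,k)}=\tfrac12\bigl(F(s_k)+G(c)\bigr),\qquad
V_1^{(j,k)}=\tfrac12\bigl(F(s_k)-F(s_j)\bigr).
\]
\end{Theorem}

\begin{Remark}
Formulas \eqref{v0} and \eqref{vi} give back the main theorem of \cite{AU}. There the
sums over the differences of the $a_i$ are to be taken over $1\le i\le N$, as in the
example $N=3$ of that paper. If $N=2$ and $x=1$, then $U\omega$ is a constant multiple
of $t_1^{a_2-b_1}(1-t_1)^{c-2}dt_1$. Hence
\[
2V_1^{(2,1)}=G(c)+G(c-1)-\sum_{i,j}G(b_j-a_i),
\]
a formula of the type known for the Gauss equation \cite{AT}.
\end{Remark}

A finite sum of series $G$ with arguments linear in the parameters has coefficients in
$\C(\p)$. The next theorem rules out such a formula at $x=1$ for $N\ge3$.

\begin{Theorem}\label{degree}
Let $N\ge3$ and $1\le j\ne k\le N-1$. The coefficients of $\eta^{-1}$ in $V_1^{(N,k)}$
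and $V_1^{(j,k)}$ are algebraic over $\C(\p)$, of degrees exactly $N-1$ and
$(N-1)(N-2)$, respectively. For $N\ge6$ they cannot be expressed by radicals.
\end{Theorem}

\begin{proof}
Fix distinct $\beta_i$. The map $\alpha\mapsto Q$ is biholomorphic from a neighborhood
of $\alpha=\beta$ onto a neighborhood of $0$ in the space of polynomials of degree at
most $N-1$. Scaling $Q$ does not move its roots. Hence every path of configurations of
roots avoiding the $-\beta_i$ can be realized, and the Galois group of $Q$ over $\C(\p)$
is the full symmetric group.

Let $s_j$ and $s_k$ merge at a point $s_*$ which differs from the other roots and from
the $-\beta_i$. Then $h(s_j)\sim-h(s_k)\sim h'(s_*)(s_j-s_k)/2$, and \eqref{F1} gives
\[
F_1(s_j)\sim-F_1(s_k)\sim\frac{5}{3h'(s_*)(s_j-s_k)^3}.
\]
The other $F_1(s_l)$ stay bounded. Thus $F_1(s_j)\ne F_1(s_k)$ as algebraic functions,
and $F_1(s_j)-F_1(s_k)$ differs from the difference attached to any other ordered pair.
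This gives the degrees. In both cases the Galois group acts faithfully on the
conjugates, and it is not solvable for $N\ge6$.
\end{proof}

\section{Borel summability}\label{s4}

A series $z=\sum_{n\ge0}z_n\eta^{-n}$ is \emph{Borel summable} if
$\hat z(y)=\sum_{n\ge1}z_ny^{n-1}/(n-1)!$ converges near $0$, continues analytically
along $[0,\infty)$, and $e^{-Cy}\hat z$ is integrable there for some $C$. Its sum is
$\mathcal Sz=z_0+\int_0^\infty e^{-\eta y}\hat z\,dy$. Summation is compatible with
products, $\exp$ and $\log$. By Binet's formula, $G(\kappa_0+\kappa\eta)$ is summable if
$\re\kappa\ne0$, and $\mathcal S\widehat\Gamma=\Gamma$ if $\re\kappa>0$.

We normalize the WKB solutions as
$\exp\bigl(\int(\eta S_{-1}+S_0)dx+F(s)\bigr)$, and we call them summable if $F(s)$ is.
By Theorem~\ref{main}, the normalizations at $s=-\beta_j,-\alpha_j,\infty$ differ from
this one by explicit series $G$.

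\subsection{Summability for almost all parameters}

Let $(x,\p)$ be regular. Let $f_k$ be the critical values of $f|_{Y_x}$, for some choice
of the logarithms, and put
\[
w_{k,l,\n}=f_k-f_l+2\pi\ii\,\n\cdot\p,\qquad \n\in\Z^{2N-1}.
\]
For $M,\rho>0$ we consider the condition
\begin{equation}\label{D}
|\im w|\ge(2+|w|)^{-\rho}\quad\text{for all }w=w_{k,l,\n}\ne0\text{ with }
|\n|\le M(1+|w|).
\end{equation}

\begin{Proposition}\label{flow}
There is a constant $M$ with the following property. If \eqref{D} holds for some $\rho$,
then $\exp F^E(s)$ is Borel summable for every finite $s\in X^{-1}(x)$, and its Borel
transform is $O(e^{Cy})$. The constant $M$, and for fixed $\rho$ this bound, are locally
uniform in $(x,\p)$ for $x\ne1$, and in $\p$ for $x=1$.
\end{Proposition}

\begin{proof}
\emph{Step 1: a vector field.} Let $\bar Y$ be the closure of $Y_x$ in
$(\mathbb P^1)^N$. Near each point of $\bar Y$ other than the critical points, there is
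a holomorphic vector field $\xi$ with $\xi f\ne0$ which is tangent to $Y_x$ and
logarithmic along the divisors $t_i=0,1,\infty$. This is clear on $Y_x$. At a boundary
point one of three cases occurs, and we use \eqref{df}.
\begin{itemize}
\item $t_i=0$ and $t_j=\infty$ for some $i,j$. Take $\xi=\vartheta_i-\vartheta_j$. Then
$\xi f=\alpha_j-\beta_i$ at the point.
\item All coordinates lie in $\C^*$, with $t_i=1$ and $t_j\ne1$. Take
$\xi=(1-t_i)(\vartheta_i-\vartheta_j)$. Then $\xi f=\alpha_i-\beta_i$.
\item $t=(1,\dots,1)$, so that $x=1$. Take $\xi=\sum(\log t_i)\vartheta_i$. Then
$\xi f=\gamma$.
\end{itemize}
At each critical point choose coordinates $z\in\C^d$ with $f=f_k-\frac12\sum z_i^2$. We
patch the fields $-\xi/\xi f$ and the fields $\dot z=\bar z$ by a partition of unity.
This gives a flow on $Y_x$ which is $\dot z=\bar z$ in disjoint balls $|z|<2\delta$,
$\delta<1$. Along it $\im f$ is constant, and $-\dot f$ is bounded below by a positive
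constant outside the \emph{small balls} $|z|<\delta$.

Near the divisors we use $\log t_i$ or $\log(1-t_i)$ as coordinates. Since $\bar Y$ is
compact, the field has bounded derivatives of every order in these coordinates. Hence
the flow is complete, and each derivative of its time $T$ map is $O(e^{CT})$. The
functions $\log t_i$ and $\log(1-t_i)$ vary with bounded speed.

\emph{Step 2: passages near critical points.} Take a trajectory starting from the real
sphere $|z|=\delta$, $z\in\R^d$, around $t(s)$. Along it $y=f(t(s))-f$ is real and
increasing. Number its later passages through small balls by $j=1,2,\dots$. Let $w_j$ be
the value of the continued function $y$ at the center of the $j$-th ball, and let
$w_0=0$. In that ball, with $z=z'+\ii z''$, the part $z'$ expands and $z''$ contracts at
unit exponential rate, and
\[
y=\re w_j+\tfrac12(|z'|^2-|z''|^2),\qquad \im w_j=-z'\cdot z''.
\]
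After leaving a small ball, the trajectory goes on to $|z|=2\delta$, where
$y\ge\re w_j+\delta^2$. On entering the next small ball,
$y\le\re w_{j+1}+\delta^2/2$. Therefore
\begin{equation}\label{gap}
\re(w_{j+1}-w_j)\ge\delta^2/2.
\end{equation}

Let $i<j$. Between the passages $i$ and $j$, both the number of passages and the time
spent outside the small balls are $O(1+\re(w_j-w_i))$. So is the total change of each
$\log t_m$ and $\log(1-t_m)$. Thus $w=w_j-w_i$ is a nonzero number $w_{k,l,\n}$ with
$|\n|\le M(1+|w|)$, for a constant $M$ which depends only on the flow. This is the $M$
of the statement.

\emph{Step 3: the time is $O(1+y)$.} Assume \eqref{D}. Then $\im w_j\ne0$ for $j\ge1$,
so every passage ends. Since $|z'|,|z''|<1$ in the ball, the $j$-th passage lasts at
most $\log(1/|\im w_j|)$. Suppose that $i<j$ and $|\im w_i|,|\im w_j|\le e^{-u}$, where
$u\ge0$. By \eqref{D} and \eqref{gap}, we have $\re(w_j-w_i)\ge C^{-1}e^{u/\rho}$. This
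applies to $i=0$ as well. Hence, before $y$ reaches $L$, at most $C(1+L)e^{-u/\rho}$
indices $j\ge1$ satisfy $|\im w_j|\le e^{-u}$. Integrating over $u\ge0$, we get
\[
\sum_j\log\frac1{|\im w_j|}\le C\rho(1+L).
\]
So $y$ reaches $L$ in time $O(1+L)$. Moreover, during a passage
$\dot y=|z|^2\ge2|\im w_j|\ge2(3+y)^{-\rho}$.

\emph{Step 4: the Borel transform.} The flow carries the real sphere to a compact cycle
$\sigma_y$ in each level $y$, and this cycle contains no critical point. For small $y$,
let $\sigma_y$ be the real sphere $|z|^2=2y$. The Gelfand--Leray integral
\[
\mathcal J(y)=\int_{\sigma_y}\frac{\phi\,\omega}{dy}
\]
is analytic along $y>0$, also in the parameters. Near $0$ it is a nonzero multiple of
the convergent series $\sum z_ny^{n+d/2-1}/\Gamma(n+d/2)$, where
$\sum z_n\eta^{-n}=\exp F^E(s)$; see \cite[Chapters~7, 10, 11]{AGV}.

By Steps 1 and 3 and the implicit function theorem, each derivative of the
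parametrization of $\sigma_y$ is $O(e^{Cy})$. The same holds for $\phi\,\omega$ along
$\sigma_y$, and hence for each derivative of $\mathcal J$. For even $d$, the Borel
transform is a multiple of $\mathcal J^{(d/2)}$. For odd $d$, write
$\mathcal J=y^{d/2-1}\mathcal H(y)$. The Borel transform is then a multiple of the
$\frac{d+1}2$-th derivative of the half-integral
\[
y^{(d-1)/2}\int_0^1(1-u)^{-1/2}u^{d/2-1}\mathcal H(yu)\,du.
\]
In both cases it is analytic along $[0,\infty)$ and is $O(e^{Cy})$.

The fields $\xi$ do not depend on $\p$, and those of the first two cases are tangent to
every $Y_x$. The Morse coordinates depend holomorphically on $(x,\p)$. This gives the
uniformity.
\end{proof}

\begin{Theorem}\label{sum}
\begin{itemize}
\item[\rm(i)] Let $(x,\p)$ be regular. For almost every $\theta\in\R$, all the series
$F(s)$, $s\in X^{-1}(x)$, are Borel summable at the parameter $e^{\ii\theta}\p$. In
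particular, the Voros coefficients at $1$, and the WKB solutions at any given point
$x\ne0,1$, are Borel summable for almost every $\p\in\C^{2N-1}$.
\item[\rm(ii)] Let $\p^0$ be real and $(1,\p^0)$ regular. In a complex neighborhood of
$\p^0$, all $V_1^{(j,k)}$ are Borel summable outside finitely many real analytic
hypersurfaces.
\item[\rm(iii)] Let $\p$ be real, $x^0\ne1$ and $(x^0,\p)$ regular. In a neighborhood of
$x^0$, outside finitely many real analytic arcs, the WKB solutions are Borel summable and
their sums are holomorphic solutions of \eqref{eq}.
\end{itemize}
\end{Theorem}

\begin{proof}
The series $G(b_i-a_i)$, and $G(c)$ when $x=1$, are summable for almost every $\theta$ in
(i), and throughout (ii) and (iii). By Lemma~\ref{const}, it suffices to check
\eqref{D}.

(i) Rotating $\p$ rotates every $w$, and one $M$ serves for all $\theta$. The number of
$w$ in \eqref{D} with $|w|\le L$ is $O(L^{2N-1})$. For $|w|\ge1$, the angles with
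$|\im(e^{\ii\theta}w)|<(2+|w|)^{-2N}$ form a set of measure $O(|w|^{-2N-1})$. By the
Borel--Cantelli lemma, for almost every $\theta$ only finitely many $w$ satisfy this
inequality, and no $e^{\ii\theta}w$ is real. Then \eqref{D} holds for large $\rho$. The
last assertion follows from Fubini's theorem.

(ii), (iii) Locally we have $|\re w|\le C+2\pi|\n||\im\p|$. If $4\pi M|\im\p|<1$, the
inequalities $|\im w|\le1$ and $|\n|\le M(1+|w|)$ therefore bound $|\n|$. Hence
\eqref{D} holds, with a locally uniform $\rho$, outside finitely many sets
$\{\im w=0\}$ with $w\not\equiv0$. In (ii) each such $w$ is homogeneous of degree one in
$\p$, so it is not constant. In (iii), $w$ is a purely imaginary constant if $k=l$. If
$k\ne l$, then $\vartheta_xw$ is the difference of two distinct points of $X^{-1}(x)$, so
it does not vanish. The locally uniform bounds make the sums holomorphic and allow
differentiation under the Laplace integral.
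\end{proof}

\subsection{Borel sums for interlacing parameters}

From now on $x=1$. Put $t_i=u_i/u_{i-1}$, with $u_0=u_N=1$. Up to a constant,
\[
U\omega=\prod_{i=1}^N(u_{i-1}-u_i)^{b_i-a_i-1}\prod_{i=1}^{N-1}u_i^{a_{i+1}-b_i}\,du
=\prod_H\ell_H^{\mu_H}\,du.
\]
Here $H=\{\ell_H=0\}$ runs over $2N-1$ real hyperplanes in $\C^d$, and
$\mu_H=\mu_{H,0}+\lambda_H\eta$. The $\lambda_H$ are obtained from $\p$ by a unimodular
linear change. They are all positive exactly when $\p$ is \emph{interlacing}, that is,
\[
\alpha_1<\beta_1<\alpha_2<\dots<\alpha_N<\beta_N=0.
\]
In this case $\re f=\sum\lambda_H\log|\ell_H|$ is strictly concave on each bounded
chamber, and it has one critical point there. There are at most $N-1$ critical points.
Hence $(1,\p)$ is regular, and the bounded chambers are exactly
\[
\Delta_k=\{u_0>\dots>u_k>0,\ u_k<\dots<u_N\},\qquad k=1,\dots,N-1.
\]
The chamber $\Delta_k$ corresponds to the root $s_k\in(-\alpha_{k+1},-\beta_k)$. For any
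chamber $\Delta$ we write $I_\Delta=\int_\Delta\prod|\ell_H|^{\mu_H}du$, and we put
$I_k=I_{\Delta_k}$.

\begin{Theorem}\label{value}
Let $\p^0$ be interlacing, with entries linearly independent over $\Q$. Then all
$V_1^{(j,k)}$ are Borel summable in a complex neighborhood of $\p^0$, and their sums are
holomorphic in $\p$. For real $\p$ in this neighborhood and large $\eta$,
\begin{multline*}
\mathcal S\exp\bigl(2V_1^{(N,k)}\bigr)=|h(s_k)|^{1/2}\gamma^{1/2-c}\,\Gamma(c)
\prod_{i=1}^N\frac{|s_k+\beta_i|^{b_i-1/2}}{|s_k+\alpha_i|^{a_i-1/2}}\\
\times\frac1{2\pi\ii}\int_{\eta s_k-\ii\infty}^{\eta s_k+\ii\infty}
\prod_{i\le k}\frac{\Gamma(1-b_i-z)}{\Gamma(1-a_i-z)}
\prod_{i>k}\frac{\Gamma(a_i+z)}{\Gamma(b_i+z)}\,dz.
\end{multline*}
\end{Theorem}

\begin{proof}
At $\p^0$, the number $\im w_{k,l,\n}$ is congruent modulo $2\pi\sum\Z\lambda_H$ to $\pi$
times the sum of the $\lambda_H$ over the hyperplanes separating $\Delta_k$ from
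$\Delta_l$. So it is nonzero for $k\ne l$. Also $\im w_{k,k,\n}\ne0$ for $\n\ne0$. Thus
none of the hypersurfaces of Theorem~\ref{sum}(ii) passes through $\p^0$.

For real $\p$, the level sets of $\re f$ in $\Delta_k$ are compact spheres which continue
the small cycles $\sigma_y$. Hence they compute $\mathcal J$, and
\begin{equation}\label{Ik}
I_k=\Bigl(\frac{2\pi}\eta\Bigr)^{d/2}|h(s_k)|^{-1/2}\prod_i
\frac{(\beta_i-\alpha_i)^{b_i-a_i-1/2}|s_k+\alpha_i|^{a_i-1/2}}
{|s_k+\beta_i|^{b_i-1/2}}\;\mathcal S\exp F^E(s_k).
\end{equation}
On $\Delta_k$ we have $0<t_i<1$ for $i\le k$ and $t_i>1$ for $i>k$. Thus $I_k$ is the
value at $1$ of a multiplicative convolution of $N$ functions whose Mellin transforms are
beta functions. By Mellin inversion, $I_k/\prod_i\Gamma(b_i-a_i)$ is the expression in the
second line of the theorem. Now use
$2V_1^{(N,k)}=F^E(s_k)-\sum_iG(b_i-a_i)+G(c)$ and $\mathcal S\widehat\Gamma=\Gamma$.
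\end{proof}

\subsection{Failure of summability on a dense set}

Let $N\ge3$. We first regard the $\mu_H$ as independent variables, and we put
$r_H=e^{\pi\ii\mu_H}$. For a chamber $\Delta$, a point $p\in\Delta$ and $\im\tau<0$, let
\[
J_\Delta=\tau^d\int_{\R^d}\prod_H\bigl(\pm\ell_H(p+\tau v)\bigr)^{\mu_H}dv.
\]
The signs make the factors positive at $p$, and we use principal branches. We put
$J_k=J_{\Delta_k}$. Varchenko's matrix $\B$ is indexed by the chambers. Its
$(\Delta,\Delta')$ entry is the product of the $r_H$ over the hyperplanes separating
$\Delta$ from $\Delta'$. With subscripts $b$ and $u$ for the bounded and the unbounded
chambers, we set
\[
\K=\B_{bb}-\B_{bu}\B_{uu}^{-1}\B_{ub}.
\]
This matrix is rational in the $r_H$, and it equals the identity at $r=0$.

\begin{Lemma}\label{conn}
The integral $J_\Delta$ does not depend on $p$ or $\tau$. As meromorphic functions of
$\mu$, we have $(J_1,\dots,J_d)=(I_1,\dots,I_d)\K$.
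\end{Lemma}

\begin{proof}
Suppose that all $\re\mu_H$ are close to $-1/2$. Then $\prod|\ell_H|^{\re\mu_H}$ is
integrable on $\R^d$. Indeed, since $\prod t_i=1$, its integral is the value at $1$ of a
convolution on $\R^*$ of $N$ functions $|t|^e|1-t|^{e'}$ with $(e,e')$ close to
$(1/4,-1/2)$. These lie in $L^{N/(N-1)}(dt/|t|)$ because $N/(N-1)<2$, so Young's
inequality applies.

We have $|\ell_H(p+\tau v)|\ge C^{-1}(1+|\ell_H(v)|)$. Hence $J_\Delta$ converges for
these $\mu$, and for all $\mu$ with smaller real parts. It is holomorphic in $\tau$ and
$p$. It is invariant under positive scaling of $\tau$ and under $p\mapsto p+\tau v_0$ for
small real $v_0$, so it is constant in both.

Let $\Delta$ be unbounded, and move $p$ to infinity along a ray in $\Delta$, with
$\tau=-\ii$. Every $|\ell_H(p)|$ is nondecreasing and one of them tends to infinity, so
$J_\Delta=0$. Next let $\tau=e^{-\ii\theta}$ and $\theta\downarrow0$. Since
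$|\ell_H(p+\tau v)|\ge\cos(\theta/2)|\ell_H(p+v)|$, dominated convergence gives
$J_\Delta=\sum_{\Delta'}I_{\Delta'}\B_{\Delta'\Delta}$ for every $\Delta$. Eliminating the
integrals over the unbounded chambers gives the relation. It extends to all $\mu$,
because the $I_k$ continue meromorphically \cite{At}.
\end{proof}

\begin{Theorem}\label{dense}
Let $N\ge3$, and let $a_{i,0},b_{i,0}$ be arbitrary. There is a nonempty open set of
parameters $\p\in\C^{2N-1}$, with $(1,\p)$ regular, on a dense subset of which
$V_1^{(N,1)}$ is not Borel summable.
\end{Theorem}

\begin{proof}
Let $H_0=\{u_1=u_2\}$, $H_1=\{u_2=0\}$ and $H_2=\{u_1=1\}$. We write $\lambda_j,r_j$ for
$\lambda_{H_j},r_{H_j}$. Let $m_k$ be the maximum of $\sum\lambda_H\log|\ell_H|$ on
$\Delta_k$. The function $u_2(1-u_1)$ has supremum $1$ on $\Delta_1$ and $1/4$ on
$\Delta_2$. So we can choose $\p^0$ as in Theorem~\ref{value} with $m_1>m_2$, by taking
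$\lambda_1,\lambda_2$ close to $1$ and the other $\lambda_H$ small.

We continue the $m_k$ holomorphically to $\p$ near $\p^0$, and we study the equation
\emph{with parameter $\ii\p$}. Thus $\mu_H=\mu_{H,0}+\ii\lambda_H\eta$. Let
$Z=\exp F^E(s_1)$ be the reduced series for this parameter.

\emph{Step 1: two sectorial functions.} Write the leading factor of \eqref{Ik} as
$C_k\eta^{-d/2}e^{\ii\eta m_k}$. Let $z_k^-$ and $z_k^+$ be the quotients of $I_k$ and
$J_k$ by this factor. By Lemma~\ref{conn}, the row vectors $z^\pm$ satisfy
\begin{equation}\label{RH}
z^+=z^-\K.
\end{equation}
In this identity each term $r^\n E_{kl}$ of the Taylor series of $\K$, where $E_{kl}$ is
a matrix unit, stands for a nonzero constant times $e^{-\eta w}E_{kl}$, with
\[
w=\pi\,\n\cdot\lambda-\ii(m_k-m_l).
\]
This substitution respects matrix products. For $\n\ne0$ we have $\re w\ge C^{-1}|\n|$
and $|w|\le C|\n|$. We call $\im w$ the \emph{level} of the term. Levels add under
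multiplication.

Rotating the parameter is the same as rotating the ray of summation. So
Proposition~\ref{flow}, Theorem~\ref{value} and the analytic continuation of \eqref{Ik} in
$\p$ give an $\varepsilon>0$ with the following properties for $\p$ near $\p^0$. The
vector $z^-$ is holomorphic and bounded for large $|\eta|$ in
$-\pi\le\arg\eta\le\varepsilon$. For $\eta>0$, $z_1^-$ is the Borel sum of $Z$ along
$\arg y=\pi/2-\varepsilon$. If $\varepsilon$ is small, \eqref{RH} shows that $z^+-z^-$ is
exponentially small in $0\le\arg\eta\le\varepsilon$.

Now let $\chi=\arg\eta\in[\varepsilon,3\pi/4]$. We compute $J_k$ with
$\tau=e^{-\ii\chi}$ and with $p$ the critical point. For real $b$,
\[
\frac{d}{db}\re\bigl(\ii e^{\ii\chi}\log(1+\tau b)\bigr)
=-\frac{b\sin\chi}{|1+\tau b|^2}.
\]
Hence at $\p^0$ the real part of the phase, minus its critical value, is at most
$-C^{-1}|\eta|\log(1+|v|^2)$. For nearby $\p$ we center the contour at the complex
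critical point, which does not change $J_k$. The phase again has no linear term, so this
difference changes by $O(|\p-\p^0||\eta|\log(1+|v|^2))$. After shrinking the neighborhood,
we conclude that $z^+$ is holomorphic with polynomial growth in
$0\le\arg\eta\le3\pi/4$.

\emph{Step 2: a criterion.} By induction on the total degree in $r$, there is a unique
factorization of formal power series
\[
\K=\K_+\K_0\K_-,
\]
where $\K_+-1$, $\K_0-1$, $\K_--1$ vanish at $r=0$ and contain only terms of positive,
zero and negative level, respectively. Assume:
\begin{itemize}
\item[(a)] all terms of level zero are diagonal, and their monomials are powers of one
monomial;
\item[(b)] $(\K_0)_{11}\ne1$.
\end{itemize}
We claim that $Z$ is not Borel summable.

For large $R$, put $\T z(y)=\int_R^\infty e^{\eta y}z(\eta)\,d\eta$, initially for
$\re y<0$. By rotating the contour, $\T z^+$ continues through $\im y>0$ to a neighborhood
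of the positive axis, and $\T z^-$ does so through $\im y<0$. For $\eta>0$ and small
$\delta$, both $z_1^\pm$ equal $1+\int_0^\delta e^{-\eta u}\hat Z(u)\,du$ up to
exponentially small terms. So, modulo functions holomorphic at $y=0$,
\begin{equation}\label{loc}
\T z_1^\pm(y)\equiv-\frac{e^{Ry}}y+\int_0^\delta\frac{e^{R(y-u)}\hat Z(u)}{u-y}\,du.
\end{equation}
The jump of the Cauchy integral gives, for small $y>0$,
\[
2\pi\ii\,\hat Z=\T z_1^+-\T z_1^--\T(z_1^+-z_1^-).
\]
The first two terms are analytic along the whole positive axis.

For any $L$, we truncate the factors of $\K$ to finitely many terms and obtain from
\eqref{RH}
\[
z^+-z^-=z^-(\K_+\K_0-1)-z^+(\K_-^{-1}-1)+O(e^{-L\eta}),\qquad \eta>0.
\]
The transform of the error is holomorphic for $\re y<L$. Also
$\T(e^{-\eta w}z)(y)=\T z(y-w)$. Hence the terms of positive level, which multiply $z^-$,
and those of negative level, which multiply $z^+$, have transforms analytic along the real
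axis. By (a) and (b), $(\K_0)_{11}-1$ has a first term, a nonzero multiple of
$e^{-\eta w_*}$ with $w_*>0$. Take $L>w_*$. Then $\hat Z$ continues along $(0,w_*)$, and by
\eqref{loc} it behaves like a nonzero multiple of $1/(y-w_*)$ as $y\uparrow w_*$. This
proves the claim.

\emph{Step 3: the dense set.} Put
\[
\delta_1=2\pi\im(\lambda_0+\lambda_1),\quad
\delta_2=-2\pi\im(\lambda_0+\lambda_2),\quad
\Lambda=\re(m_1-m_2)-\pi\im\lambda_0.
\]
Let $W$ be the open set of $\p$ close to $\p^0$ where $\im\lambda_0$, $\delta_1$ and
$\delta_2$ are positive. It is nonempty, and we may assume $\delta_1+\delta_2<\Lambda$ on
it. Let $W'\subset W$ be defined by the following conditions:
\begin{itemize}
\item $\delta_1/\delta_2\in\Q$, and the $\im\lambda_H$ satisfy no rational linear relation
independent of this one;
\item $\re(m_k-m_l)\notin\pi\sum_H\Z\im\lambda_H$ for $k\ne l$.
\end{itemize}
The first condition holds for a dense set of $\im\lambda$. At $\p^0$, the derivative
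$\partial m_k/\partial\lambda_H$ is the value of $\log|\ell_H|$ at the $k$-th critical
point. These points are distinct and have positive coordinates, so $m_k-m_l$ has a nonzero
real gradient. For fixed $\im\lambda$, the second condition therefore holds for almost all
$\re\lambda$. Thus $W'$ is dense in $W$, and (a) holds on $W'$.

\emph{Step 4: proof of} (b) \emph{on $W'$.} Setting variables $r_H$ equal to zero commutes
with the factorization. We keep only $r_0,r_1,r_2$. Then $\B$ is block diagonal. The block
containing $\Delta_1$ consists of the five chambers in
\[
\{u_i>0\ (i\ne2),\ u_2<u_3<\dots<u_N\}.
\]
These are $\Delta_1$, where $u_1<u_2$, and four chambers with $u_1>u_2$, distinguished by
the signs of $u_2$ and $1-u_1$. One of the four is $\Delta_2$, and the other three are
unbounded. On these four, $\B$ is
$\left(\begin{smallmatrix}1&r_1\\r_1&1\end{smallmatrix}\right)\otimes
\left(\begin{smallmatrix}1&r_2\\r_2&1\end{smallmatrix}\right)$, and the row of $\Delta_1$ is
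$r_0$ times the row of $\Delta_2$. With $g=1-(1-r_1^2)(1-r_2^2)$, the corresponding block of
$\K$ is therefore
\[
\begin{pmatrix}1-r_0^2g&r_0(1-g)\\r_0(1-g)&1-g\end{pmatrix}
=\begin{pmatrix}1&0\\r_0&1-r_0^2\end{pmatrix}
\begin{pmatrix}1-r_0^2g&r_0(1-g)\\-r_0g&1-g\end{pmatrix}.
\]
The terms $r_0E_{21}$ and $r_0^2E_{22}$ have positive level. So we may drop the first factor
without changing $\K_0$.

Give $r_0$ weight $-1$, give $r_1,r_2$ weight $1$, and give $E_{kl}$ weight $l-k$. All terms
of the second factor have weight $\ge0$. Taking the part of weight zero is a homomorphism on
such series, and it commutes with the factorization. Thus it suffices to prove (b) for
\[
\K'=\begin{pmatrix}1-r_0^2g_0&r_0\\-r_0g_0&1\end{pmatrix},\qquad g_0=r_1^2+r_2^2.
\]

Let $(v_1,v_2)$ be the first row of $(\K'_+\K'_0)^{-1}$. Its terms have level $\ge0$, and
\[
(v_1,v_2)\K'=\bigl(v_1-r_0g_0(r_0v_1+v_2),\ r_0v_1+v_2\bigr)
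\]
is $(1,0)$ plus terms of negative level. The level of $r_0E_{12}$ is $-\Lambda$. Writing
brackets for truncation by level, we get $r_0v_1+v_2=r_0[v_1]_{<\Lambda}$, and hence
\[
v_1=1+\bigl[(r_0^2r_1^2+r_0^2r_2^2)\,[v_1]_{<\Lambda}\bigr]_{\ge0}.
\]
The two monomials here have levels $\delta_1$ and $-\delta_2$. So the level zero part of
$v_1$ counts, with positive coefficients, the walks from $0$ to $0$ inside $[0,\Lambda)$ with
steps $\delta_1$ and $-\delta_2$. There is a nonempty such walk: add $\delta_1$ when the
position is less than $\delta_2$, and subtract $\delta_2$ otherwise. This is a rotation of
$[0,\delta_1+\delta_2)$, and it is periodic because $\delta_1/\delta_2$ is rational. The level
zero part of $v_1$ is $((\K'_0)^{-1})_{11}$, so (b) follows.

Finally, on $W'$ the numbers $\im(\beta_i-\alpha_i)$ and $\im\gamma$ are nonzero. Hence
$G(b_i-a_i)$ and $G(c)$ are summable at $\ii\p$. Since $Z$ is not summable, neither is
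$2V_1^{(N,1)}=\log Z-\sum_iG(b_i-a_i)+G(c)$. The theorem holds with the open set $\ii W$.
\end{proof}

\section{Concluding remarks and future problems}

The Voros coefficients of \eqref{eq} are now explicit at all three singular points. For
$N\ge3$, Theorem~\ref{dense} shows that ``almost every'' in Theorem~\ref{sum}(i) cannot be
improved to ``on an open dense set''. So the parametric Stokes phenomena at $x=1$ cannot be
described by a locally finite system of walls.

Two questions remain. Condition \eqref{D} is only sufficient, and we have not determined
exactly which sets $\{\im w=0\}$ carry a Stokes phenomenon. We also do not know for which
non-real $\p$ the Stokes curves in the $x$-plane are locally finite.

\end{document}
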